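# Absence of arrest in the gas-glass spinodal decomposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the Langevin molecular dynamics of a Lennard-Jones mixture quenched to an arbitrarily low temperature $T>0$. We prove that at age $t$ a typical region of size $(T\ln t)^{1/2}$, up to powers of $\ln(T\ln t)$, is in canonical equilibrium with its surroundings. The bound is uniform in the number of particles and requires no assumption about the dense phase. Vitrification therefore cannot freeze a nonequilibrium structure at any finite scale. For colloids with a narrow attractive well, we deduce an explicit lower bound on the domain size.

---

A fluid quenched into its coexistence region forms domains that normally grow as a power of time [1]. If the dense phase is a glass, growth becomes so slow that the resulting gel is often described as an arrested phase separation [2,3]. Observations over a finite time cannot decide whether this arrest is real.

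Testard, Berthier and Kob simulated a glass-forming Lennard-Jones mixture and found that domains keep growing at low temperature through thermally activated events [4,5]. Their data suggest logarithmic growth. Similar slowing down occurs in other glassy mixtures [6], whereas networks limited by mechanical relaxation can coarsen algebraically [7]. Here we prove the absence of arrest for this Lennard-Jones mixture, with a Langevin thermostat and a smooth cutoff. We obtain a logarithmic rate that holds at all late times, at every low temperature and in arbitrarily large samples.

Existing rigorous results answer different questions. Bounds of Kohn–Otto type limit how fast coarsening can be [8]. Entropy production identifies translation-invariant stationary states as Gibbs states, both for spins [9] and for Hamiltonian systems with noisy velocities [10,11], but gives no rate. Relaxation times have been bounded by the exponential of a correlation volume for spins in equilibrium [12], and by the exponential of the surface area for a lattice gas in a box [13]. We borrow the entropy argument from Refs. [9–11] and the sweeping paths from Refs. [13,14]. Our task is to make them work inside an aging sample, with inertia, unbounded forces and two conserved species.

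We consider $N$ particles of unit mass and two species at density $\rho$ in a periodic cube, with
$$
\dot x_i=v_i,\qquad \dot v_i=-\nabla_iU-\zeta v_i+\sqrt{2\zeta T}\,\eta_i(t).
$$
The $\eta_i$ are independent white noises, $\zeta>0$, and $T=1/\beta\le1$. The unit of length is the interaction range. Each pair potential $u(r)$ is smooth for $r>0$, vanishes for $r\ge1$, and satisfies, for $r<1$,
$$
cr^{-12}-C\le u\le Cr^{-12},\qquad cr^{-12}-C\le -ru'\le Cr^{-12},\qquad |u''|\le Cr^{-14}. \tag{1}
$$
This includes the smoothly truncated Kob–Andersen mixture [15]. The initial state is any distribution with mean energy at most $CN$ and entropy at least $-CN$, such as the high-temperature fluid. Positive constants $c,C$ may change from line to line. They depend only on the potentials, $\rho$ and these initial bounds, and never on $N$, $T$, $\zeta$ or $t$.

To test for equilibrium, we take a snapshot at a uniformly random time in $[t,2t]$. We set $\tau=t\min(\zeta,1/\zeta)$ and blur the snapshot by the tiny length $s=\tau^{-1/4}$. That is, we displace each particle by $s\xi_i$, where the $\xi_i$ are independent with density proportional to $e^{-1/(1-|\xi|^2)}$ on the unit ball.

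We place concentric cubes $Q_j$ of side $j\ell$ at a uniformly random position, with $\ell$ an integer. Let $X$ be the blurred configuration in $B=Q_1$, let $\mathbf n$ be its numbers of particles of each species, and let $\omega$ be the blurred configuration in $Q_6\setminus B$. The canonical distribution at given $\omega$ and $\mathbf n$ is $\mu(dX)=Z^{-1}e^{-\beta U(X+\omega)}dX$, where $+$ denotes union. Our main result is the following.

*Theorem. Let $\ell\ge C$ and $\kappa=\ln\ell$. Suppose that the sample has side at least $7\ell$ and that*
$$
T\ln\tau\ge C\ell^2\kappa^6. \tag{2}
$$
*Then redrawing $X$ from $\mu$ changes the joint law of $(X,\omega)$ by at most $C/\kappa$ in total variation.*

Equilibrium thus extends at least to the length
$$
\ell(t)=c\,\frac{(T\ln\tau)^{1/2}}{[\ln(T\ln\tau)]^{3}}. \tag{3}
$$
The canonical property passes to smaller boxes. No structure that departs from equilibrium at a fixed scale can therefore persist, even if $N\to\infty$ is taken first.

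The proof has four steps. The thermostat enforces a local force balance. This balance eliminates close contacts. Single particles can then be moved through the dense phase. Finally, the box can be rebuilt slab by slab at a cost set by its cross-section. We write $\Lambda$ for any factor bounded by $\exp(C\beta\ell^2\kappa^6)$.

We need two packing estimates. Call a configuration $d$-separated if no two particles are closer than $d$, and let $U(y|W)$ be the energy of a particle at $y$ due to a configuration $W$. Suppose that the particles within range of $y$ are $d$-separated, with $d<1/2$, and lie at least $d/4$ from $y$. There are at most $Cd^{-3}$ of them, so
$$
|U(y|W)|\le Cd^{-12},\qquad U(y|W)\ge cd^{-12}-Cd^{-3}\ \text{ if one lies within }2d. \tag{4}
$$
Next, divide space into cells of side about $1/2$ with occupations $n_k$. In a crowded cell, half of the particles have a neighbour within $Cn_k^{-1/3}$. Attractions and distant pairs contribute at most $C\sum_kn_k^2$. Hence
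$$
\sum_kn_k^5\le C\sum_kn_k+C\sum_{r_{ij}<1}r_{ij}^{-12},\qquad U\ge c\sum_{i<j}r_{ij}^{-12}-CN. \tag{5}
$$

We begin with the force balance. Let $p$ be the phase-space density, $H$ the total energy, $S$ the entropy including the usual factorials, and $g_i=v_i+T\nabla_{v_i}\ln p$. The free energy $F=\langle H\rangle-TS$ obeys the H-theorem
$$
F(t)+\zeta\int_0^t\sum_i\langle|g_i|^2\rangle\,dt'\le F(0)\le CN.
$$
The energy is a Lyapunov function, so particles never collide [16]. The inequality for the singular core follows by capping the potential and using lower semicontinuity. The Gibbs variational principle at temperature $2T$, with Eq. (5), gives $F\ge\langle H\rangle/2-CN$. Therefore
$$
\Big\langle\sum_i|v_i|^2+\sum_{i<j}r_{ij}^{-12}\Big\rangle\le CN,\qquad \zeta\int_0^\infty\sum_i\langle|g_i|^2\rangle\,dt\le CN. \tag{6}
$$

For a vector field $\Phi(x)$ on configuration space, we differentiate $\langle v\cdot\Phi\rangle$ in time. Using the integration by parts $\langle v_jG\rangle=T\langle\nabla_{v_j}G\rangle+\langle g_jG\rangle$, we find
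$$
\langle T\nabla\cdot\Phi-\Phi\cdot\nabla U\rangle=\frac{d}{dt}\langle v\cdot\Phi\rangle+\zeta\langle g\cdot\Phi\rangle-\langle v\cdot(g\cdot\nabla)\Phi\rangle. \tag{7}
$$

We apply this to local test fields $\Psi_i=\psi(y_i;W_i)$. Here $y_i$ is the blurred position of particle $i$, and $W_i$ consists of the other blurred particles in $Q_6$. The vector $\psi$ may depend on the species, is smooth in $y$, and satisfies $|\psi|\le1$. It vanishes unless $y\in Q_5$, $y$ is farther than $1/\ell$ from $W$, and $Q_6$ holds at most $2\kappa\ell^3$ particles.

Let $\Phi$ be the average of $\Psi$ over the blur. Then $|\Phi|^2\le2\kappa\ell^3$. Derivatives of $\Phi$ can be transferred to the blurring density. Its logarithmic derivatives for different coordinates are orthogonal, so Bessel's inequality gives $\sum_{ij}|\nabla_j\Phi_i|^2\le C\kappa\ell^3/s^2$.

From now on, averages include the time, the position of the cubes and the blur. By Eq. (6), the sums of $|v_i|^2$ and $|g_i|^2$ over particles within $s$ of $Q_6$ have means at most $C\ell^3$ and $C\ell^3/(\zeta t)$. By Cauchy–Schwarz, the averaged right side of Eq. (7) is at most $\ell^C/(s\sqrt\tau)$ in magnitude. Evaluating the forces at the blurred positions adds an error of at most $\ell^Cs$, by Eq. (1). Thus, for the blurred configuration,
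$$
|\langle T\nabla\cdot\Psi-\Psi\cdot\nabla U\rangle|\le\delta\equiv\ell^C\tau^{-1/4}. \tag{8}
$$
Condition (2) makes $\Lambda\delta\le1/\ell$ for every factor $\Lambda$ below.

All configurations are henceforth blurred and restricted to $Q_6$. We integrate over them with Lebesgue measure divided by the factorials of the two particle numbers, summed over these numbers. This measure factorizes over disjoint regions. Let $q$ be the probability density, $m=e^{-\beta U}$ and $f=q/m$. Integrating Eq. (8) by parts and taking the supremum over $\psi$ gives
$$
\int dW\,dy\;m(W+y)\,|\nabla_yf(W+y)|\le\beta\delta. \tag{9}
$$
The integral covers the region where $\psi$ may be nonzero, and integration over $y$ includes a sum over its species.

We next eliminate close contacts. Let $E$ be the number of particles in $Q_6$ plus the sum of $r_{ij}^{-12}$ over their pairs. Equation (6) and Markov's inequality show that $E\le\kappa\ell^3$ except with probability $C/\kappa$. The blur does not affect this estimate, because such a bound keeps all distances far above $s$. It still permits energy barriers of order $\ell^3$, which are too large for Eq. (2). We lower them with a virial argument, similar to the monotonicity formulas for minimal surfaces.

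For an integer point $z\in Q_4$, set $R(x)=(1+|x-z|^2)^{1/2}$ and
$$
V_z=\sum_{i\ne j}R(y_i)^{-4}r_{ij}^{-12},\qquad\text{so that}\qquad\sum_zV_z\le CE.
$$
Let $\phi$ be $\nabla R$ multiplied by a smooth cutoff that falls from 1 to 0 between distances $\ell/4$ and $\ell/2$ from $z$. The Hessian of $R$ has eigenvalues $R^{-1}$ and $R^{-3}$. Hence, for every unit vector $e$,
$$
R^{-4}-C/\ell\le e\cdot(\nabla\phi)\,e\le C/R .
$$

A pair contributes to $-\sum_i\phi(y_i)\cdot\nabla_iU$ an amount $-ru'(r)$ times the average of $e\cdot(\nabla\phi)e$ along its bond. Equation (1) therefore gives
$$
\mathcal V_z\equiv\sum_i\big[T\nabla\cdot\phi(y_i)-\phi(y_i)\cdot\nabla_iU\big]\ge cV_z-\frac{CE}{\ell}-C\sum_k\frac{n_k^2}{R_k},
$$
where $R_k$ is the value of $R$ in cell $k$. The last sum accounts for the attractions and for the pairs in $V_z$ with $r_{ij}\ge1$. Since $n^2/R\le n^5/\ell+\ell^{2/3}R^{-5/3}$, Eq. (5) bounds this sum by $C(E/\ell+\ell^2)$. Taking $K=C\kappa\ell^2$ with $C$ large, we conclude that $\mathcal V_z\ge cK$ on the event
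$$
\mathcal A_z=\{V_z\ge K,\ E\le2\kappa\ell^3\}.
$$

Let $h$ rise smoothly from 0 to 1 on $[1,2]$, and set $\chi_z=h(V_z/K)[1-h(E/\kappa\ell^3)]$. Then $\Psi_i=\chi_z\phi(y_i)$ is an allowed test field. Both $\ln V_z$ and $\ln E$ change at a bounded rate along the flow $\phi$, so Eq. (8) yields
$$
cK\langle\chi_z\rangle\le C\,\mathrm{Prob}(\mathcal A_z)+\delta .
$$
At most $C\kappa\ell^3/K\le C\ell$ of the events $\mathcal A_z$ can occur together. Summing over $z$ gives $\sum_z\langle\chi_z\rangle\le C/\ell$. Except with probability $C/\kappa$, all $V_z$ are therefore below $2K$. In that case the particles in $Q_4$ are $d_1$-separated, with $d_1=cK^{-1/12}$.

We can now move a single particle anywhere in $Q_3$. Define
$$
\mathcal J=\int dW\,m(W)\int dy\,dy'\,|f(W+y)-f(W+y')|.
$$
Here $W$ is $d_1$-separated in $Q_4$, and $W+y$ has at most $\kappa\ell^3$ particles. The points $y,y'\in Q_3$ carry the same species and lie at least $d_1$ from $W$.

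To steer around the obstacles, let $\theta$ map the radial distance $a\le d_1/2$ from each particle of $W$ in $Q_4$ to $d_1/4+a/2$, and let it be the identity elsewhere. This map fixes $y$ and $y'$, and satisfies $\|\nabla\theta\|\le2\det\nabla\theta$. We apply the Poincaré inequality
$$
\iint_{Q_3\times Q_3}|G(y)-G(y')|\le C\ell^4\int_{Q_3}|\nabla G|
$$
to $G(y)=f(W+\theta(y))$, whose point singularities are removable, and change variables. The image of $\theta$ stays at least $d_1/4$ from $W$. There Eq. (4) gives $m(W)\le e^{C\beta K}m(W+y)$. Equation (9) then implies
$$
\mathcal J\le\Lambda\delta. \tag{10}
$$

This bound improves the separation further. For any $W$ with at most $\kappa\ell^3$ particles, balls of radius $c\kappa^{-1/3}$ around them cover at most a quarter of $B$. Outside these balls, the positive part of $U(y'|W)$ has integral at most $C\kappa^4\ell^3$. So half of $B$ consists of points $y'$ outside the balls with $U(y'|W)\le\lambda/2$, where $\lambda=C\kappa^4$. For such a point, and any $y$ with $U(y|W)\ge\lambda$,
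$$
q(W+y)\le e^{-\beta\lambda/2}q(W+y')+m(W)|f(W+y)-f(W+y')|. \tag{11}
$$
We average over $y'$ and integrate over $W$ and $y\in Q_3$. Among the configurations retained so far, a particle in $Q_3$ with energy at least $\lambda$ occurs with probability at most $C\kappa\ell^3e^{-\beta\lambda/2}+\mathcal J\le C/\ell$.

If there is no such particle, $Q_2$ is $d_2$-separated, with $d_2=c\kappa^{-1/3}$. To see this, suppose otherwise and let $a_i$ be the nearest-neighbour distance of particle $i$. Choose the particle in $Q_3$ that maximizes $2^{-\mathrm{dist}(y_i,Q_2)}/a_i$. It has $a_i<d_2$, and it lies within $\log_2\ell$ of $Q_2$ because $a_i\ge d_1$. By maximality, every particle within its range has $a_j\ge a_i/2$. Equation (4) makes its energy exceed $\lambda$ when the constant in $d_2$ is small, which is a contradiction. This refines the closest-pair argument used for Lennard-Jones ground states [17].

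Let $\mathcal G$ be the event that $Q_6$ holds at most $\kappa\ell^3$ particles, $Q_4$ is $d_1$-separated and $Q_2$ is $d_2$-separated. We have shown that
$$
\mathrm{Prob}(\mathcal G^c)\le C/\kappa. \tag{12}
$$

It remains to rebuild the box. Fix $(\omega,\mathbf n)$ compatible with $\mathcal G$, and omit $\omega$ from the notation. Call a configuration in $B$ separated if, together with $\omega$, it is $d_2$-separated in $Q_2$. Let $\mathcal S$ be the set of separated configurations with numbers $\mathbf n$. For $X\notin\mathcal S$, the closest pair in $Q_2$ contains a particle of $X$, whose energy exceeds $\lambda$ by Eq. (4). Equation (11) with $f=1$ therefore gives $\mu(\mathcal S^c)\le C/\ell$.

Set $M=C\ell^2\kappa^2$. Adding or removing $M$ particles among separated configurations changes $m$ by at most a factor $\Lambda$, by Eq. (4). Volume and counting factors of size $\ell^{CM}$ are also bounded by $\Lambda$.

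Call a separated $W$ partial if it has no more than $\mathbf n$ particles of either species and lacks at most $M$ in total. A completion of $W$ is a set $P$ with $W+P\in\mathcal S$. For a small enough constant in $d_2$, the excluded balls of $3\kappa\ell^3$ particles cover less than half of $B$. Completions therefore have measure at least $1/\Lambda$, even if they must avoid two other given completions. Let $\bar f(W)$ be the uniform average of $f(W+P)$ over completions, so that $\bar f=f$ on $\mathcal S$. We claim that
$$
\int dW\,m(W)\le\Lambda Z,\qquad
\int dW\,dA\;m(W)\,|\bar f(W+A)-\bar f(W)|\le\Lambda\mathcal J_{\omega,\mathbf n}. \tag{13}
$$
Here $W$ and $W+A$ are partial, and $\mathcal J_{\omega,\mathbf n}$ is the contribution to $\mathcal J$ from moves inside $B$ at these values of $\omega$ and $\mathbf n$.

The first bound follows by completing $W$, since each completed configuration arises in at most $\ell^{CM}$ ways. For the second, both values of $\bar f$ are averages over completions of $W$, and a completion splits into $A$ and a remainder in at most $2^M$ ways. The integral is thus at most
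$$
\Lambda\int dW\,m(W)\int dP\,dP'\,|f(W+P)-f(W+P')| .
$$
Average over a third completion $P''$ that stays at least $d_2$ from $P$ and $P'$. Move the particles one at a time from $P$ to $P''$, and then to $P'$. Every intermediate configuration is separated, so each move has the form appearing in $\mathcal J$. Replacing $m(W)$ by the weight of the unmoved particles, integrating the unused positions, and choosing $W$ among the unmoved particles each cost a factor $\Lambda$. This proves Eq. (13).

We now join any $X,Y\in\mathcal S$ by partial configurations. A single advancing plane would fail, because $X$ and $Y$ can have very different numbers of particles behind it. Cut $B$ into $\ell$ horizontal slabs of unit thickness. Let $\nu_X$ and $\nu_Y$ be the step functions on $[0,\ell]$ that give the two particle numbers in each slab. Their components are at most $C\kappa\ell^2$, and $\int(\nu_Y-\nu_X)=0$.

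The Hobby–Rice theorem states that, for any $k$ integrable functions on an interval, there is a function with values $\pm1$ and at most $k$ sign changes that is orthogonal to all of them [18]. With $k=3$, it splits any subset of $[0,\ell]$, using three cuts, into halves with equal length and equal integrals of $\nu_Y-\nu_X$.

We apply this recursively to depth $D=\lceil\log_2\ell\rceil$ and order the resulting pieces lexicographically. Each has length at most 1. Let $I_j$ be the union of the first $j$ pieces. Its boundary points come from the cuts along one branch of the recursion, so there are at most $3D$ of them. Moreover,
$$
\int_{I_j}\nu_Y+\int_{I_j^c}\nu_X=\int_{I_j}\nu_X+\int_{I_j^c}\nu_Y=\mathbf n. \tag{14}
$$

To each $I_j$ we attach a pattern. A closed slab containing a boundary point of $I_j$ in $(0,\ell)$ is left empty. Every other slab takes its particles from $Y$ if it lies in $I_j$, and from $X$ otherwise. Between consecutive patterns we insert the pattern that keeps only the slabs on which they agree.

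This gives a path from $X$ to $Y$ of at most $4\ell$ steps, each of which only fills or only empties slabs. Every pattern has at most $12D+1$ empty slabs, and slabs taken from $X$ and $Y$ are never adjacent. By Eq. (14), each configuration on the path is partial. So is its mirror image, obtained by exchanging the roles of $X$ and $Y$.

Consider a step between $W$ and $W+A$, and let $W'$ be the mirror image of $W$. Such complementary configurations are the standard way to count paths [14]. Deleting the empty slabs of $W$ from $X$ and $Y$ removes at most $2M$ particles. The remaining slabs can then be exchanged without changing the total energy, so
$$
m(X)m(Y)\le\Lambda\,m(W)m(W').
$$
For a fixed pair of patterns, $dX\,dY=dW\,dW'\,dA\,dA'$, where $A'$ is the rest of the deleted material. Integration over $A'$ costs a factor $\Lambda$, and there are at most $9^\ell$ pairs of patterns. The triangle inequality along the path and Eq. (13) now give
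$$
\iint_{\mathcal S\times\mathcal S}dX\,dY\,m(X)m(Y)\,|f(X)-f(Y)|\le\Lambda Z\,\mathcal J_{\omega,\mathbf n}. \tag{15}
$$

Since $\mu(\mathcal S)\ge1/2$, Eq. (15) shows that the restriction of $q$ to $\mathcal S$ is within $\Lambda\mathcal J_{\omega,\mathbf n}$, in $L^1$, of the multiple of $\mu(\cdot|\mathcal S)$ with the same mass. We integrate over $(\omega,\mathbf n)$ and restore the discarded configurations. The total variation distance in the theorem is then at most
$$
\mathrm{Prob}(\mathcal G^c)+C/\ell+\Lambda\mathcal J\le C/\kappa,
$$
by Eqs. (10) and (12). This completes the proof.

The theorem reduces lower bounds on the domain size to equilibrium questions. The mean chord length measured in Ref. [4] equals four times the gas volume divided by the interface area. Suppose that, once thermal droplets and bubbles are discarded, a canonical box with $(\omega,\mathbf n)$ compatible with $\mathcal G$ has interface area at most $\ell^{2+o(1)}$ with probability tending to one. The same is then true after the quench. In typical boxes containing a finite fraction of gas, the mean chord length is therefore at least $(T\ln\tau)^{1/2-o(1)}$. This static hypothesis expresses a positive surface tension, and we have not proved it for the Lennard-Jones mixture.

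No such hypothesis is needed for colloids with a narrow well, the class of systems studied in Ref. [2]. Take one species of diameter $\sigma$, with $(1+\epsilon)\sigma=1$, and a potential obeying Eq. (1) with $u\ge-1$. Let $u=-1$ for $|r-\sigma|\le\epsilon\sigma/2$, and $u\ge br^{-12}$ for $r\le(1-\epsilon)\sigma$. Here $\epsilon$ is small and $b$ is large.

Call a particle exposed if another sphere of diameter $\sigma$ could touch it without overlapping any other particle. If $B$ contains $n$ particles, of which $n_e$ are exposed, then $L=\ell^3/(\sigma^2n_e)$ measures the volume per unit interface area. We show that, under condition (2) and with probability at least $1-C/\kappa$, either $B$ has density within $C/\ell$ of close packing or higher, or
$$
L\ge c\min\Big\{\frac1T,\ \frac{\ell}{\kappa^2}\Big\}. \tag{16}
$$

The kissing number in three dimensions is 12 [19]. By compactness, for small $\epsilon$, a particle in a $(1-\epsilon)\sigma$-separated configuration has at most 12 neighbours, and an exposed one has at most 11. Hence $U(X)\ge-6n+n_e/2$. This extends to all $X$ by repeatedly deleting a member of the closest pair. For large $b$, each deletion lowers the energy, and it leaves the other exposed particles exposed. On $\mathcal S$, the interaction with $\omega$ is at least $-C\kappa^2\ell^2$.

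If the density is below close packing by $C/\ell$, all $n$ particles fit in a face-centred cubic crystallite, away from the walls, with at most $C\ell^2$ missing bonds. Displacing each particle by up to $\epsilon\sigma/4$ does not change its energy. Omitting the self-energy of $\omega$, we obtain $Z\ge e^{-C\ell^3}e^{\beta(6n-C\ell^2)}$. The total configuration volume is at most $e^{\ell^3}$, so
$$
\mu(\mathcal S\cap\{n_e\ge x\})\le\exp\big[C\ell^3+\beta(C\kappa^2\ell^2-x/2)\big].
$$
Choosing $x=C(T\ell^3+\kappa^2\ell^2)$ with $C$ large and applying the theorem proves Eq. (16).

By Eq. (3), the domain size of these gels is thus at least of order $(T\ln\tau)^{1/2}/[\ln(T\ln\tau)]^5$, until this reaches $c/T$. Some ceiling is unavoidable, because $n_e$ also counts thermal vacancies and vapour. At low enough temperature, the gel coarsens beyond any prescribed size in a time independent of $N$.

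The barrier in Eq. (2) is, up to logarithms, that of cutting a cross-section of the box. It matches the picture of activated neck breaking proposed in Ref. [4], but here it bounds the cost for every morphology. Our result is one-sided. It does not show that growth is as slow as a logarithm, and its constants are too large to fit simulations. Future work should determine whether a quench from the homogeneous fluid actually encounters barriers of this order, and extend the argument to thermostats that conserve momentum.

---

[1] A. J. Bray, Adv. Phys. **43**, 357 (1994).

[2] P. J. Lu *et al.*, Nature **453**, 499 (2008).

[3] F. Cardinaux, T. Gibaud, A. Stradner, and P. Schurtenberger, Phys. Rev. Lett. **99**, 118301 (2007).

[4] V. Testard, L. Berthier, and W. Kob, Phys. Rev. Lett. **106**, 125702 (2011).

[5] V. Testard, L. Berthier, and W. Kob, J. Chem. Phys. **140**, 164502 (2014).

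[6] *Phase separation kinetics of a symmetric binary mixture of glass-forming liquids*, arXiv:2004.02103.

[7] M. Tateno and H. Tanaka, Nat. Commun. **12**, 912 (2021).

[8] R. V. Kohn and F. Otto, Commun. Math. Phys. **229**, 375 (2002).

[9] R. Holley, Commun. Math. Phys. **23**, 87 (1971).

[10] S. Olla, S. R. S. Varadhan, and H.-T. Yau, Commun. Math. Phys. **155**, 523 (1993).

[11] J. Fritz, T. Funaki, and J. L. Lebowitz, Probab. Theory Relat. Fields **99**, 211 (1994).

[12] A. Montanari and G. Semerjian, J. Stat. Phys. **125**, 23 (2006).

[13] N. Cancrini, F. Cesi, and F. Martinelli, J. Stat. Phys. **95**, 215 (1999).

[14] M. Jerrum and A. Sinclair, SIAM J. Comput. **18**, 1149 (1989).

[15] W. Kob and H. C. Andersen, Phys. Rev. E **51**, 4626 (1995).

[16] D. P. Herzog and J. C. Mattingly, Commun. Pure Appl. Math. **72**, 2231 (2019).

[17] X. Blanc, Comput. Optim. Appl. **29**, 5 (2004).

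[18] C. R. Hobby and J. R. Rice, Proc. Am. Math. Soc. **16**, 665 (1965).

[19] K. Schütte and B. L. van der Waerden, Math. Ann. **125**, 325 (1953).
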